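\documentclass[a4paper,10pt]{amsart}

\usepackage{mathtools,amssymb,amsthm,enumitem,hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\ZK}{\mathcal{Z}_K}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ccw}{\mathcal{C}^*_{\mathrm{cw}}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Basic cocycles and equivariant formality]{Basic cocycles and equivariant formality\\ for moment-angle complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
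Amelotte and Briggs determined when a coordinate subtorus acts equivariantly formally on a moment-angle complex $\ZK$. Their criteria involve higher cohomology operations, the minimal free resolution of the Stanley--Reisner ring, Mayer--Vietoris spectral sequences and face deletions in $K$. We give a short proof of their theorem, over any field, by showing that each criterion says the same thing: every class in Koszul homology has a representative free of the exterior variables that belong to the subtorus. Under Hochster's formula, such representatives are the simplicial cocycles that vanish on a face deletion. The proof needs no perturbation theory, Hirsch--Brown models or formality theorems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An action of a torus $T$ on a finite CW complex $X$ is \emph{equivariantly formal} over a field $k$ when $H^*_T(X;k)$ is a free $H^*(BT;k)$-module. There are two classical ways to test for this. One may show that a family of obstructions vanishes, namely the higher cohomology operations of Goresky, Kottwitz and MacPherson~\cite{GKM}. Alternatively, one may show directly that each class in $H^*(X;k)$ extends to an equivariant class.

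We are concerned with the \emph{moment-angle complex} $\ZK\subseteq (D^2)^m$ of a simplicial complex $K$ on $[m]=\{1,\ldots,m\}$, and with the \emph{coordinate subtorus} $T^I\subseteq (S^1)^m$ that rotates the discs indexed by a subset $I\subseteq[m]$. Panov and Zeinikesheva~\cite{PZ} computed the equivariant cohomology of these actions, and described the complexes for which $T^I$ acts equivariantly formally whenever $I\in K$. A criterion for arbitrary $K$ and $I$ was found by Amelotte and Briggs~\cite{AB}, and Amelotte and Gorchakov~\cite{AG} have since deduced a real analogue from it.

To state the criterion, write $K_J$ for the full subcomplex on $J\subseteq[m]$, and $K_J\sm F$ for the \emph{face deletion} $\{\sigma\in K_J : F\not\subseteq\sigma\}$. The remaining terms are recalled in Sections~\ref{s_basic} and~\ref{s_ops}.

\begin{theorema}[{Amelotte--Briggs \cite[Theorems~B and~6.8]{AB}}]\label{th_A}
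For any field $k$, any simplicial complex $K$ on $[m]$ and any $I\subseteq[m]$, the following are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item\label{i_formal} $T^I$ acts equivariantly formally on $\ZK$ over $k$;
\item\label{i_ops} for every nonempty $U\subseteq I$, the operation $\delta_U$ is zero on $H^*(\ZK;k)$;
\item\label{i_closed} $k[K]$ is a $\mathcal{J}_I$-closed module, for the ideal $\mathcal{J}_I=(v_j : j\notin I)$;
\item\label{i_del} for every $J\subseteq[m]$, the restriction $\widetilde H^*(K_J;k)\to\widetilde H^*(K_J\sm(I\cap J);k)$ is zero;
\item\label{i_ss} for every $J\subseteq[m]$, the augmented Mayer--Vietoris spectral sequence of the family $\mathcal{U}_{I,J}=\{K_{J\sm i} : i\in I\cap J\}$ degenerates at $E_1$.
\end{enumerate}
\end{theorema}

The only earlier proof that we know is the one in~\cite{AB}, which goes through the obstructions. It constructs the minimal free resolution of $k[K]$ by homological perturbation. It then obtains Hirsch--Brown models for subtori, using the formality of Davis--Januszkiewicz spaces and a naturality statement up to dg algebra homotopy. Finally, it identifies the operations $\delta_U$ with Mayer--Vietoris differentials, one page at a time, and the face deletions emerge from the abutment.

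Our aim is to give a simpler proof by using the second test. This means asking about one class at a time.

\begin{question}\label{question}
Which classes in $H^*(\ZK;k)$ extend to $H^*_{T^I}(\ZK;k)$?
\end{question}

The cohomology of $\ZK$ is computed by the Koszul complex $k[K]\otimes\Lambda(u_1,\ldots,u_m)$. We call a class \emph{basic} if it has a representative involving no $u_i$ with $i\in I$. In multidegree $J$ the Koszul complex is spanned by the monomials $v_\sigma u_{J\sm\sigma}$ with $\sigma\in K_J$, and such a monomial avoids these variables exactly when $\sigma\supseteq I\cap J$. This accounts for the face deletions, and in Section~\ref{s_basic} it leads to the following answer to Question~\ref{question}.

\begin{theorema}\label{th_B}
The image of $H^*_{T^I}(\ZK;k)\to H^*(\ZK;k)$ is the space of basic classes. Hochster's formula identifies this space with
\[
\bigoplus_{J\subseteq[m]}\ker\Big(\widetilde H^*(K_J;k)\longrightarrow\widetilde H^*\big(K_J\sm(I\cap J);k\big)\Big).
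\]
\end{theorema}

Thus \ref{i_formal} and \ref{i_del} both assert that every class is basic. So does \ref{i_closed}, by Nakayama's lemma. No higher operations are needed for these equivalences. Conditions \ref{i_ops} and \ref{i_ss} are reduced to the same assertion in Section~\ref{s_ops}, by one change of variables in the Cartan complex. The longer argument of~\cite{AB} also yields explicit resolutions and Hirsch--Brown models, which we neither use nor reprove.

The closest precedent for our approach is~\cite{PZ}. The complex of basic cochains appears there as a model for equivariant cohomology, along with the polyhedral product used in Lemma~\ref{l_borel}; see \cite[Proposition~3.1 and Theorem~3.3]{PZ}. Moreover, in \cite[Lemma~4.2 and Example~4.10]{PZ} equivariant formality is verified for particular complexes by exhibiting basic representatives. The change of variables in Section~\ref{s_ops} is an elementary case of a theorem of Cartan~\cite{C}. What we add is the identification of basic cochains with cochains relative to face deletions, and the resulting derivation of all of Theorem~\ref{th_A}.

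\section{Preliminaries and notation}

From now on $k$, $K$ and $I$ are fixed, and all cochains have coefficients in $k$. The reduced cochain complex of a simplicial complex has one basis element $\sigma^\vee$ for each face $\sigma$, including the empty face. The deletion $K_J\sm\varnothing$ has no faces at all, so its reduced cochain complex is zero. For $U,V\subseteq[m]$, let $\varepsilon(U,V)$ be the number of pairs $(i,j)\in U\times V$ with $i>j$. We often write $i$ for $\{i\}$.

The \emph{polyhedral product} of pairs $(X_1,A_1),\ldots,(X_m,A_m)$ is the space of all $x\in\prod_i X_i$ such that $\{i : x_i\notin A_i\}\in K$. If every pair is $(D^2,S^1)$, this space is $\ZK$. Since homotopies can be applied coordinatewise, homotopy equivalences of pairs induce homotopy equivalences of polyhedral products.

Let $S=k[v_1,\ldots,v_m]$, with maximal ideal $\mathfrak m=(v_1,\ldots,v_m)$. A set used as a subscript on a variable denotes a product in increasing order, as in $v_\sigma=\prod_{i\in\sigma}v_i$. The Stanley--Reisner ring is $k[K]=S/(v_\sigma : \sigma\notin K)$, and its Koszul complex is the dg algebra
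\[
R=k[K]\otimes\Lambda(u_1,\ldots,u_m),\qquad du_i=v_i,\quad dv_i=0.
\]
Here $u_i$ and $v_i$ have degrees $1$ and $2$, and both have multidegree $e_i\in\mathbb N^m$. The odd derivations $\iota_i=\partial/\partial u_i$ anticommute with each other and with $d$. We identify squarefree multidegrees with subsets $J\subseteq[m]$, so the summand $R_J$ has basis $\{v_\sigma u_{J\sm\sigma} : \sigma\in K_J\}$.

We use three textbook facts.

\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{f_cells} Give $D^2$ the cells $\{1\}$, $S^1\sm\{1\}$ and $D^2\sm S^1$, and in the $i$th coordinate call the dual cochains $1$, $u_i$ and $v_i$. For the product cell structure, the cellular cochain complex $\Ccw(\ZK)$ is then $\bigoplus_{J\subseteq[m]}R_J$. The summands of $R$ in the other multidegrees are acyclic, so $H^*(\ZK)=H^*(R)$. See \cite[Lemmas~3.2.6 and~4.5.3]{BP}.

\item\label{f_hochster} (Hochster's formula.) Up to a shift of degree, there is an isomorphism of complexes
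\[
\eta_J\colon R_J\longrightarrow\widetilde C^*(K_J),\qquad v_\sigma u_{J\sm\sigma}\longmapsto(-1)^{\varepsilon(\sigma,J)}\sigma^\vee.
\]
See \cite{H} or \cite[Section~3.2]{BP}.

\item\label{f_LH} An action of a torus $T$ on a finite CW complex $X$ is equivariantly formal if and only if $H^*_T(X)\to H^*(X)$ is surjective. Indeed, surjectivity gives freeness by the Leray--Hirsch theorem, and freeness gives $H^*(X)=k\otimes_{H^*(BT)}H^*_T(X)$ by the Eilenberg--Moore theorem. See \cite[Chapters~5 and~7]{Mc}.
\end{enumerate}

\section{Basic cocycles and equivariant cohomology}\label{s_basic}

In this section we interpret a single subcomplex of $R$ combinatorially, topologically and algebraically.

\begin{definition}
The complex of \emph{basic cochains} is
\[
B=\bigcap_{i\in I}\ker\iota_i=k[K]\otimes\Lambda(u_j : j\notin I)\subseteq R.
\]
A class in $H^*(\ZK)=H^*(R)$ is \emph{basic} if it lies in the image of $H^*(B)$.
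\end{definition}

The subcomplex $B$ is multigraded. By \ref{f_cells}, the space of basic classes is therefore the direct sum, over $J\subseteq[m]$, of the images of $H^*(B_J)\to H^*(R_J)$.

\subsection{Face deletions}

We start with the observation on which the proof rests.

\begin{lemma}\label{l_deletion}
The isomorphism $\eta_J$ identifies the basic classes in $H^*(R_J)$ with the kernel of the restriction $\widetilde H^*(K_J)\to\widetilde H^*(K_J\sm(I\cap J))$.
\end{lemma}

\begin{proof}
The monomial $v_\sigma u_{J\sm\sigma}$ lies in $B$ if and only if $I\cap J\subseteq\sigma$, that is, if and only if $\sigma$ is not a face of $K_J\sm(I\cap J)$. Hence the sequence of complexes
\[
0\longrightarrow B_J\xrightarrow{\ \eta_J\ }\widetilde C^*(K_J)\longrightarrow\widetilde C^*\big(K_J\sm(I\cap J)\big)\longrightarrow0
\]
is exact. Now pass to cohomology.
\end{proof}

\subsection{The Borel construction}

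The homotopy equivalence in the next proof is that of \cite[Theorem~4.3.2]{BP} and \cite[Proposition~3.1]{PZ}. We write it down explicitly in order to see its effect on the fibre. Only additive information is needed, so cellular cochains suffice.

\begin{lemma}\label{l_borel}
The image of $H^*_{T^I}(\ZK)\to H^*(\ZK)$ is the space of basic classes.
\end{lemma}

\begin{proof}
Let $(E,E_0)=(S^\infty\times D^2,S^\infty\times S^1)/S^1$, where $S^1$ acts diagonally by scalar multiplication. The Borel construction $((S^\infty)^I\times\ZK)/T^I$ is the polyhedral product with $(E,E_0)$ in the coordinates $i\in I$ and $(D^2,S^1)$ in the others. Consider the map
\[
\varphi\colon(E,E_0)\longrightarrow(\CP^\infty,\CP^0),\qquad[e,z]\longmapsto[\,z:(1-|z|)e\,].
\]
The disc bundle $E$ deformation retracts to its zero section, on which $\varphi$ is the inclusion of a hyperplane in $\CP^\infty$, a homotopy equivalence. The sphere bundle $E_0\cong S^\infty$ is contractible. Both pairs are cofibrations, so $\varphi$ is a homotopy equivalence of pairs \cite[Section~6.5]{May}. We may therefore replace the Borel construction by the polyhedral product $Y$ with $(\CP^\infty,\CP^0)$ in place of $(E,E_0)$.

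Give $\CP^\infty$ its usual cells, and let $Y'\subseteq Y$ be the subcomplex obtained by replacing each $\CP^\infty$ with $\CP^1$. The cellular differential of $\CP^\infty$ is zero, so the differential of $Y$ does not alter the factors of a cell indexed by $I$. Thus the restriction $\Ccw(Y)\to\Ccw(Y')$ splits as a map of complexes, and $H^*(Y)\to H^*(Y')$ is surjective.

On the fibre over $e=(1,0,\ldots)$, the map $\varphi$ is $z\mapsto[z:1-|z|]$, which identifies $D^2/S^1$ with $\CP^1$. The inclusion of the fibre therefore factors as
\[
\ZK\xrightarrow{\ q\ }Y'\subseteq Y,
\]
where $q$ collapses the boundary of the $i$th disc for each $i\in I$. On cochains, this collapse is the inclusion of $\langle1,v_i\rangle$ in $\langle1,u_i,v_i\rangle$. Hence $q^*$ identifies $\Ccw(Y')$ with the subcomplex $\bigoplus_JB_J$ of $\Ccw(\ZK)$, and the lemma follows.
\end{proof}

Lemmas~\ref{l_deletion} and~\ref{l_borel} together prove Theorem~\ref{th_B}.

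\subsection{The minimal free resolution}

Let $(F,\partial)$ be the minimal graded free resolution of $k[K]$ over $S$. Following \cite{D,AB}, one says that $k[K]$ is \emph{$\mathcal J_I$-closed} if $\partial F\subseteq\mathcal J_IF$.

\begin{lemma}\label{l_closed}
The module $k[K]$ is $\mathcal J_I$-closed if and only if every class in $H^*(R)$ is basic.
\end{lemma}

\begin{proof}
The Koszul complexes $S\otimes\Lambda(u_j : j\notin I)\subseteq S\otimes\Lambda(u_1,\ldots,u_m)$ resolve $S/\mathcal J_I$ and $k$, and the inclusion lifts the projection $S/\mathcal J_I\to k$. So $H^*(B)\to H^*(R)$ is the natural map
\[
\Tor^S(k[K],S/\mathcal J_I)\longrightarrow\Tor^S(k[K],k).
\]
We compute this map from $F$ instead. With $G=F/\mathcal J_IF$, it becomes $H(G)\to H(G/\mathfrak mG)=G/\mathfrak mG$, where the equality holds by minimality. It is surjective if and only if the submodule of cycles $Z\subseteq G$ satisfies $Z+\mathfrak mG=G$. By the graded Nakayama lemma this means that $Z=G$, or equivalently that $\partial F\subseteq\mathcal J_IF$.
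\end{proof}

\section{Higher operations and the Cartan complex}\label{s_ops}

In this section we treat conditions \ref{i_ops} and \ref{i_ss}. Both concern the problem of extending a cocycle of $R$ to a cocycle in a larger complex.

\subsection{The Cartan complex}

For each $i\in I$, let $t_i$ be a variable of degree $2$ and multidegree $e_i$. The \emph{Cartan complex} is the dg algebra
\[
W=k[t_i : i\in I]\otimes R,\qquad D=d-\sum_{i\in I}t_i\iota_i.
\]
It contains $B$ as a subcomplex, and setting each $t_i$ to zero gives a chain map $\pi\colon W\to R$.

\begin{lemma}\label{l_cartan}
The image of $\pi\colon H^*(W)\to H^*(R)$ is the space of basic classes.
\end{lemma}

\begin{proof}
For $i\in I$, replace the polynomial variable $t_i$ by $w_i=v_i-t_i=Du_i$. This exhibits $W$ as a tensor product of complexes
\[
W=B\otimes\big(k[w_i : i\in I]\otimes\Lambda(u_i : i\in I)\big),\qquad Du_i=w_i.
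\]
The second factor is the Koszul resolution of $k$, so $B\hookrightarrow W$ is a quasi-isomorphism. Its composite with $\pi$ is the inclusion $B\hookrightarrow R$.
\end{proof}

\begin{remark}
This is Cartan's comparison of equivariant and basic cohomology~\cite{C}, with the $u_i$ serving as a connection. For $I=[m]$, a closely related quasi-isomorphism is \cite[Lemma~4.1]{AB}.
\end{remark}

\subsection{Vanishing of the higher operations}

The action $S^1\times\ZK\to\ZK$ of the $i$th circle is cellular. Pulling back and evaluating on the $1$-cell of $S^1$ gives an operator of degree $-1$ on $\Ccw(\ZK)$, and this operator is $\iota_i$. Indeed, in a single disc the $0$-cell sweeps out the $1$-cell once, while the other two cells sweep out nothing of higher dimension. So the operator sends $u_i$ to $1$ and annihilates $1$ and $v_i$, and it extends to product cells with the Koszul sign rule.

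The higher operations are built from the $\iota_i$ as follows; see \cite[Section~13]{GKM} and \cite[Section~3.4]{AB}. Let $U\subseteq I$ be nonempty and let $\alpha$ be a cellular cocycle. A \emph{defining system} for $\delta_U[\alpha]$ is a family of cellular cochains $(\beta_V)_{V\subsetneq U}$ such that
\[
\beta_\varnothing=\alpha\quad\text{and}\quad d\beta_V=\omega_V,\qquad\text{where }\ \omega_V=\sum_{i\in V}\iota_i\beta_{V\sm i}.
\]
The cochain $\omega_U$ is then defined too, and it is a cocycle because the $\iota_i$ anticommute. Its class is the value of $\delta_U[\alpha]$ on this system. We say that $\delta_U$ is zero if all of its values are zero.

\begin{lemma}\label{l_ops}
The operations $\delta_U$ are zero for all nonempty $U\subseteq I$ if and only if every class in $H^*(R)$ is basic.
\end{lemma}

\begin{proof}
Suppose that the operations are zero, and let $\beta_\varnothing\in R_J$ be a cocycle. By induction on $|U|$, we choose $\beta_U\in R_{J\sm U}$ with $d\beta_U=\omega_U$ for each nonempty $U\subseteq I\cap J$. This is possible because the earlier choices form a defining system, so that $\omega_U\in R_{J\sm U}$ is a coboundary. As $\iota_i\beta_U=0$ unless $i\in J\sm U$, we have
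\[
D\sum_{U\subseteq I\cap J}t_U\beta_U=\sum_{U\subseteq I\cap J}t_U(d\beta_U-\omega_U)=0.
\]
Hence $[\beta_\varnothing]$ is basic by Lemma~\ref{l_cartan}.

Conversely, suppose that every class is basic, and let $(\beta_V)_{V\subsetneq U}$ be any defining system. We work in the quotient of $W$ by all the $t_i^2$ and by the $t_i$ with $i\notin U$. Its elements are the sums $x=\sum_{V\subseteq U}t_Vx_V$ with $x_V\in R$, and the equation
\[
Dx=-t_U\omega_U
\]
has the solution $\sum_{V\subsetneq U}t_V\beta_V$. Given a solution $x$ not in $t_UR$, take $V\subsetneq U$ of least cardinality with $x_V\neq0$. Comparing coefficients of $t_V$ gives $dx_V=0$, so $x_V=b+dy$ for a basic cocycle $b$ and some $y\in R$. Subtract the $D$-cocycle $t_V(b+Dy)$ from $x$. This removes the term indexed by $V$, and otherwise changes only terms indexed by larger sets. After finitely many steps we reach a solution $t_Ux_U$. Then $\omega_U=-dx_U$, so $[\omega_U]=0$ in $H^*(R)=H^*(\ZK)$.
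\end{proof}

\begin{remark}
The first half of the proof needs only one sequence of choices, while the second applies to all choices. The lemma therefore also holds for the operations without indeterminacy in \cite[Theorem~4.4]{AB}, which come from always choosing $\beta_V=h\omega_V$ for a fixed multigraded homotopy $h$.
\end{remark}

\subsection{Degeneration of the Mayer--Vietoris spectral sequences}

For $J\subseteq[m]$, the augmented \v Cech double complex of $\mathcal U_{I,J}$ is $\bigoplus_{U\subseteq I\cap J}\widetilde C^*(K_{J\sm U})$. Its total differential is the sum of the simplicial coboundary and the signed restrictions
\begin{equation}\label{e_cech}
(-1)^{p+\varepsilon(i,U)}\res\colon\widetilde C^p(K_{J\sm U})\longrightarrow\widetilde C^p(K_{J\sm(U\cup i)}),\qquad i\in(I\cap J)\sm U.
\end{equation}
Filtering by $|U|$ gives the \emph{augmented Mayer--Vietoris spectral sequence}, with $E_1=\bigoplus_U\widetilde H^*(K_{J\sm U})$.

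\begin{lemma}\label{l_ss}
These spectral sequences degenerate at $E_1$ for all $J\subseteq[m]$ if and only if every class in $H^*(R)$ is basic.
\end{lemma}

\begin{proof}
The total complex is isomorphic to the multidegree $J$ part $W_J=\bigoplus_{U\subseteq I\cap J}t_UR_{J\sm U}$ of the Cartan complex, through the map $t_Ux\mapsto(-1)^{\varepsilon(U,J)}\eta_{J\sm U}(x)$. To check this, put $L=J\sm U$, and take $i\in I\cap L$ and $x=v_\sigma u_{L\sm\sigma}$ with $|\sigma|=p+1$. Then
\[
\eta_{L\sm i}(-\iota_ix)=(-1)^{p+\varepsilon(i,L)}\res\eta_L(x).
\]
Indeed, both sides vanish if $i\in\sigma$, and otherwise $\varepsilon(i,L\sm\sigma)+\varepsilon(\sigma,L\sm i)=\varepsilon(i,L)+\varepsilon(\sigma,L)-|\sigma|$. Passing from $U$ to $U\cup i$ contributes a further sign $(-1)^{\varepsilon(i,J)}$. Since $\varepsilon(i,J)-\varepsilon(i,L)=\varepsilon(i,U)$, the operator $-t_i\iota_i$ corresponds to~\eqref{e_cech}, as required.

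If every class is basic, then $E_1$ is spanned by the classes of elements $t_Ub$ with $b$ a basic cocycle. These are $D$-cocycles, so all differentials from $E_1$ onwards vanish. Conversely, degeneration implies that the edge map $\pi\colon H^*(W_J)\to H^*(R_J)$ is surjective, since the filtration is finite. If this holds for all $J$, then every class is basic by Lemma~\ref{l_cartan}.
\end{proof}

\section{The characterisation of equivariant formality}

It remains to put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{th_A}]
Each of the five conditions holds if and only if every class in $H^*(\ZK)$ is basic. For \ref{i_formal} this follows from \ref{f_LH} and Lemma~\ref{l_borel}. For \ref{i_ops}, \ref{i_closed}, \ref{i_del} and \ref{i_ss} it follows from Lemmas~\ref{l_ops}, \ref{l_closed}, \ref{l_deletion} and~\ref{l_ss}, respectively.
\end{proof}

In the version of \cite[Theorem~6.8]{AB} cited here, condition \ref{i_ss} is given both for all $J$, as above, and for $J=[m]$ alone. The second form is strictly weaker, so the quantifier in \ref{i_ss} cannot be dropped.

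\begin{example}
Let $K$ be the path with edges $\{1,3\}$ and $\{2,3\}$, and let $I=\{1,2\}$. For each $U\subseteq I$, the complex $K_{[3]\sm U}$ is a cone with apex $3$. The spectral sequence of $\mathcal U_{I,[3]}$ therefore has $E_1=0$, and it degenerates. For $J=\{1,2\}$, however, $K_J\sm(I\cap J)=K_J$ consists of two points, so \ref{i_del} fails. Accordingly, the $T^I$-action on $\ZK=S^3\times D^2$ is not equivariantly formal: its equivariant cohomology is $k[v_1,v_2]/(v_1v_2)$.
\end{example}

\end{document}
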